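# Schatten class Hankel operators on convex domains: the full range for curved domains and an obstruction on cones

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bampouras and Perfekt proved that a Hankel operator on the Paley–Wiener space of a strongly convex domain in $\mathbb R^n$ lies in $S^p$ if and only if its symbol lies in a Besov space, for $1\le p<2n/(n-1)$. We show that the exact range of finite exponents is $(n-1)/(n+1)<p<\infty$. For the ball we also find the exact range of weights. For an arbitrary convex domain without lines we prove the characterization for $(n-1)/(n+1)<p<3+2/(n-2)$, which means all finite $p>1/3$ in the plane. For $n\ge3$ an upper restriction is necessary: on the light cone the exact range is $(n-2)/n<p<4+4/(n-2)$.

## 1. Introduction

Throughout, $n\ge2$, $0<p<\infty$, and $\Omega\subset\mathbb R^n$ is a nonempty open convex set containing no line. For $z\in\Omega$ put
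$$E_z=(\Omega-z)\cap(z-\Omega),\qquad M(z)=z+E_z,\qquad \omega(z)=|E_z|.$$
A symbol $\varphi$ is specified by a distribution $\hat\varphi$ on $2\Omega$. On the Fourier side, the weighted Hankel operator $H_\varphi^{\sigma,\tau}$ is the operator on $L^2(\Omega)$ with kernel
$$\hat\varphi(x+y)\,\omega(x)^\sigma\omega(y)^\tau .$$
Its bilinear form is $\langle\hat\varphi,(\omega^\sigma g)*(\omega^\tau f)\rangle$, for $\omega^\sigma g,\ \omega^\tau f\in C_c^\infty(\Omega)$.

By [BP2, Theorem 2.1], $\Omega$ has an admissible decomposition in the sense of [BP1]. Fix one. It consists of parallelepipeds $A_\nu=z_\nu+L_\nu Q\subset\Omega$, where $Q=(-1,1)^n$ and $L_\nu$ is linear. With $\omega_\nu=\omega(z_\nu)$, we use only the following properties.

* **(D1)** $|A_\nu|\approx\omega_\nu$, $\omega\approx\omega_\nu$ on $A_\nu$, and each $A_\nu$ meets boundedly many $A_\mu$.
* **(D2)** There is a smooth partition of unity $(\psi_\nu)$ on $\Omega$ such that the functions $\psi_\nu(z_\nu+L_\nu\,\cdot)$ are supported in $\rho\overline Q$, for a fixed $\rho<1$, and have derivatives of each order bounded uniformly in $\nu$.

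The partition is the one constructed in [BP1, Proposition 2.6]. Set
$$\hat\varphi_\nu(u)=\psi_\nu(u/2)\hat\varphi(u),\qquad \|\varphi\|_{B_p^s}^p=\sum_\nu\omega_\nu^{sp}\|\varphi_\nu\|_{L^p}^p .$$
For $p\ge1$ this is equivalent to the norm of $B^s_{p,p}(2\Omega)$ in [BP1]. We study the equivalence
$$\|H_\varphi^{\sigma,\tau}\|_{S^p}\approx\|\varphi\|_{B_p^{\sigma+\tau+1/p}}\quad\text{for all symbols }\varphi, \tag{P}$$
which includes the assertion that one side is finite exactly when the other is. The case $\sigma=\tau=0$ is denoted $(\mathrm P_0)$.

### Previous results

The model is the theorem of Peller and Semmes for the half-line [Pe, Sem]. Call $\Omega$ *strongly convex* if it is bounded and has $C^2$ boundary with nonvanishing curvatures. The best results I know for $n\ge2$ are these.

* **(K1)** The inequality $\gtrsim$ in (P) holds for all $\Omega$, all $p\ge1$ and all real $\sigma,\tau$ [BP1, Theorem 4.3].
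* **(K2)** (P) holds for all $\Omega$ if $1\le p\le2$, $\sigma,\tau>-\frac1{n+1}$ and $\sigma+\tau>-\frac2{p(n+1)}$ [BP1, Corollary 1.5].
* **(K3)** For strongly convex $\Omega$ and $p>2$, (P) holds if
$$\sigma,\tau>-\tfrac1{n+1}+\tfrac12-\tfrac1p,\qquad \sigma+\tau>-\tfrac2{p(n+1)}+\tfrac{2(n-1)}{n+1}\big(\tfrac12-\tfrac1p\big).$$
So $(\mathrm P_0)$ holds for $1\le p<2n/(n-1)$ [BP1, Theorem 1.2].
* **(K4)** For polyhedra, $(\mathrm P_0)$ holds for $1\le p<\infty$ (Bampouras [B]).

Related results for Bergman spaces of tubes over symmetric cones are in [Seh].

### New results

**Theorem 1.** Let $\Omega$ be strongly convex, or let $n=2$ and $\Omega$ be arbitrary. Put $\beta=2/(n+1)$. Then (P) holds whenever
$$\sigma,\tau>-\frac{\beta}{\max(2,p)},\qquad p(\sigma+\tau)>\max(0,1-p)-\beta. \tag{1}$$
For a ball, (P) holds if and only if (1) holds. For every strongly convex $\Omega$, $(\mathrm P_0)$ holds if and only if $p>\frac{n-1}{n+1}$.

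**Theorem 2.** For every $\Omega$, $(\mathrm P_0)$ holds when
$$\frac{n-1}{n+1}<p<3+\frac2{n-2}.$$
The upper limit is $\infty$ if $n=2$. For polyhedra, $(\mathrm P_0)$ also holds for all $0<p<1$.

**Theorem 3.** Let $n\ge3$ and let
$$\Lambda=\{(x_1,x_2,x')\in\mathbb R\times\mathbb R\times\mathbb R^{n-2}:\ x_1>0,\ x_1x_2>|x'|^2\}$$
be the light cone. Then $(\mathrm P_0)$ holds for $\Lambda$ if and only if
$$\frac{n-2}{n}<p<4+\frac4{n-2}.$$
For $p\ge4+\frac4{n-2}$ it also fails for the bounded domain $\Lambda\cap\{x_1+x_2<1\}$.

The range in Theorem 2 needs no regularity, and in every dimension it is larger than the range previously known for the ball. Its lower endpoint is sharp by Theorem 1. For $n\ge3$, I do not decide whether $(\mathrm P_0)$ holds for all $\Omega$ when $3+\frac2{n-2}\le p<4+\frac4{n-2}$.

For $p>2$ we interpolate with weights that depend on the cell $A_\nu$ (Section 3). The main geometric step is to construct such weights on every convex set (Section 4). Section 5 treats $p<1$. Sections 6 and 7 prove the sharpness statements and Theorem 3.

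## 2. Geometric preliminaries

If $E\subset E'$ are origin-symmetric convex bodies, then
$$E'\subset C_n\frac{|E'|}{|E|}\,E, \tag{2}$$
because the convex hull of $E$ and a point outside $tE$ has volume $\gtrsim t|E|$. Write $E_\nu=E_{z_\nu}$. By (2) and (D1), $L_\nu Q\subset E_\nu\subset CL_\nu Q$.

Next,
$$x\in\Omega\cap(z+tE_z)\quad\Longrightarrow\quad E_x\subset(1+t)E_z. \tag{3}$$
Indeed, if $x=z+te$ with $e\in E_z$, and $v\in E_x$, then
$$z\pm\tfrac{v}{1+t}=\tfrac1{1+t}(x\pm v)+\tfrac t{1+t}(z-e)\in\Omega.$$

Define the bounded open convex set $G_\nu=\Omega\cap(z_\nu+3E_\nu)$. Then $|G_\nu|\approx\omega_\nu$, and (3) gives
$$M(z)\subset G_\nu\quad(z\in A_\nu),\qquad E_x\subset4E_\nu\quad(x\in G_\nu). \tag{4}$$
In particular, if $x,y\in\Omega$ and $x+y\in2A_\nu$, then $x,y\in G_\nu$.

For a convex set $K$ and a ball $B$ of radius $D$,
$$|\{u\in K\cap B:\operatorname{dist}(u,\partial K)\le w\}|\lesssim D^{n-1}w. \tag{5}$$
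This set lies in the inner $w$-layer of the convex set $K\cap B$, whose surface area is at most that of $B$.

For $0<\beta\le1$, say that $\Omega$ satisfies $(\mathrm F_\beta)$ if
$$\int_{\Omega\cap(z+tE_z)}\omega^{a}\lesssim_{a,t}\omega(z)^{1+a}\qquad(z\in\Omega,\ t\ge1,\ a>-\beta).$$
For $a\ge0$ this follows from (3).

**Every $\Omega$ satisfies $(\mathrm F_{2/(n+1)})$.** Let $\omega_K$ denote the weight of a convex body $K$. The Bárány–Larman estimate ([BL]; see the proof of [BP1, Theorem 3.5]) states that
$$|\{x\in K:\omega_K(x)<\lambda|K|\}|\le C_n\lambda^{2/(n+1)}|K|.$$
Apply it to $K=\Omega\cap(z+tE_z)$, using $\omega_K\le\omega$ and $|K|\approx_t\omega(z)$.

**Polyhedra satisfy $(\mathrm F_1)$.** Here the same $K$ has boundedly many facets, so it splits into boundedly many simplices $\Sigma$. On each, $\omega\ge\omega_\Sigma$, and $\omega_\Sigma/|\Sigma|$ is at least a constant times the product of the barycentric coordinates. Hence $\int_\Sigma\omega^a\lesssim|\Sigma|^{1+a}$ for $-1<a<0$.

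Finally, for strongly convex $\Omega$, [BP1, Lemma 5.1] states that
$$\omega(x)\approx\operatorname{dist}(x,\partial\Omega)^{(n+1)/2}. \tag{6}$$

## 3. A sufficient condition for $p>2$

A *weight system* is a family of measurable functions $\theta_\nu$, positive on $G_\nu$ and zero elsewhere, with $\sum_\nu\theta_\nu\lesssim1$.

**Proposition 4.** Let $p>2$. Suppose that a weight system satisfies, for all $\nu$ and $z\in A_\nu$,
$$\int_{M(z)}\big(\theta_\nu(x)\theta_\nu(2z-x)\big)^{1-p/2}\omega(x)^{p\sigma}\omega(2z-x)^{p\tau}\,dx\lesssim\omega_\nu^{1+p(\sigma+\tau)}. \tag{7}$$
Then (P) holds.

*Proof.* By (K1), only the upper bound is needed. Take $\tilde\psi\in C_c^\infty(Q)$ equal to $1$ near $\rho\overline Q$. Put
$$\tilde\psi_\nu(u)=\tilde\psi\big(L_\nu^{-1}(u/2-z_\nu)\big),\qquad m_\nu(x,y)=\omega(x)^\sigma\omega(y)^\tau\omega_\nu^{-\sigma-\tau-1/p}.$$
Let $f_\nu$ be finitely many simple functions with $\sum\|f_\nu\|_p^p=1$. For $0\le\operatorname{Re}\zeta\le1$ set $f_{\nu,\zeta}=|f_\nu|^{p\zeta/2}\operatorname{sgn}f_\nu$, and let $T_\zeta$ have kernel
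$$\sum_\nu(\hat f_{\nu,\zeta}\tilde\psi_\nu)(x+y)\,\big(\theta_\nu(x)\theta_\nu(y)\big)^{1/2-p\zeta/4}\,m_\nu(x,y)^{p\zeta/2}.$$
The $\nu$th term is supported in $G_\nu\times G_\nu$ by (4). By (7), these kernels are dominated by one $L^2$ function. So $T_\zeta$ is a bounded continuous $S^2$-valued function on the strip, analytic inside.

Let $\operatorname{Re}\zeta=0$. The kernel $(\hat f_{\nu,\zeta}\tilde\psi_\nu)(x+y)$ has operator norm at most $\|f_{\nu,\zeta}\|_\infty\|\mathcal F^{-1}\tilde\psi_\nu\|_1\lesssim1$. The imaginary powers are unimodular factors in $x$ or in $y$. Therefore
$$|\langle T_\zeta g,h\rangle|\lesssim\sum_\nu\|\theta_\nu^{1/2}g\|_2\|\theta_\nu^{1/2}h\|_2\lesssim\|g\|_2\|h\|_2 .$$

Let $\operatorname{Re}\zeta=1$. The bounded overlap of the $A_\nu$, together with (7) and Plancherel's theorem, gives
$$\|T_\zeta\|_{S^2}^2\lesssim\sum_\nu\|f_{\nu,\zeta}\|_2^2=1.$$

The three lines theorem for Schatten classes [GK, Ch. III, §13] gives $\|T_{2/p}\|_{S^p}\lesssim1$. The kernel of $T_{2/p}$ is $\sum_\nu(\hat f_\nu\tilde\psi_\nu)(x+y)m_\nu(x,y)$, which is linear in $(f_\nu)$. The bound extends by density to all of $\ell^p(L^p)$. Now take $f_\nu=\omega_\nu^{\sigma+\tau+1/p}\varphi_\nu$. ∎

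**Corollary 5.** Suppose that $\Omega$ satisfies $(\mathrm F_\beta)$ and that
$$\sup_{x\in\Omega}\sum_{\nu:\,x\in G_\nu}\big(\omega(x)/\omega_\nu\big)^\varepsilon<\infty\qquad\text{for every }\varepsilon>0. \tag{8}$$
Then (P) holds if $p>2$ and $\sigma,\tau,\sigma+\tau>-\beta/p$.

*Proof.* Take $\theta_\nu=(\omega/\omega_\nu)^\varepsilon1_{G_\nu}$. With $X=\omega(x)/\omega_\nu$ and $Y=\omega(2z-x)/\omega_\nu$, condition (7) reads $\int_{M(z)}X^aY^b\,dx\lesssim\omega_\nu$. Here $a=p\sigma-\varepsilon(p/2-1)$ and $b=p\tau-\varepsilon(p/2-1)$. For small $\varepsilon$ we have $a,b,a+b>-\beta$.

Since $X,Y\lesssim1$, a factor with nonnegative exponent can be dropped. If $a,b<0$, use $X^aY^b\le X^{a+b}+Y^{a+b}$. In each case $(\mathrm F_\beta)$ and the symmetry of $M(z)$ give the bound. ∎

**Strongly convex domains satisfy (8).** Let $\delta=\operatorname{dist}(z,\partial\Omega)$. The domain lies in a ball of a fixed radius $r_0$, tangent to $\partial\Omega$ at a boundary point nearest to $z$. Hence every $v\in E_z$ satisfies $|v|^2\le r_0^2-(r_0-\delta)^2\le2r_0\delta$.

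Fix $x$, and consider the $\nu$ with $x\in G_\nu$ and $\omega_\nu\approx\delta^{(n+1)/2}$. By (6), their cells $A_\nu$ lie in $B(x,C\sqrt\delta)$ and within $C\delta$ of $\partial\Omega$. By (5), this region has volume $\lesssim\delta^{(n+1)/2}$. So only boundedly many $\nu$ occur for each dyadic size of $\omega_\nu$. Since $\omega_\nu\ge4^{-n}\omega(x)$, the sum in (8) is dominated by a geometric series.

## 4. Weight systems on arbitrary convex sets

**Theorem 6.** Let $0<s<n/(n-2)$, with any $s>0$ allowed if $n=2$. Every $\Omega$ has a weight system with
$$\int_{G_\nu}\theta_\nu^{-s}\lesssim\omega_\nu .$$

The proof uses three lemmas. For $x\in\Omega$ and $\xi\in\mathbb R^n$ put
$$h(\xi)=\sup_{u\in\Omega}\xi\cdot u,\qquad g(x,\xi)=h(\xi)-\xi\cdot x\in[0,\infty].$$
The polar of a set $K$ is denoted $K^\circ$.

**Lemma 7 (dual cells).** There are sets $\Xi_\nu\subset E_\nu^\circ$ with bounded overlap such that $|\Xi_\nu|\approx1/\omega_\nu$ and $g\le4$ on $G_\nu\times\Xi_\nu$.

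*Proof.* The set $P=(\Omega-z_\nu)^\circ=\{g(z_\nu,\cdot)\le1\}$ is a convex body containing $0$, and $E_\nu^\circ=\operatorname{conv}(P\cup-P)$. By John's theorem, $c+\mathcal E\subset P\subset c+n\mathcal E$ for a point $c$ and a centred ellipsoid $\mathcal E$. As $0\in P$, it follows that $\mathcal E\subset E_\nu^\circ\subset2n\mathcal E$. Thus $|\mathcal E^\circ|\approx\omega_\nu$ and $|\mathcal E|\approx1/\omega_\nu$.

Put $\Xi_\nu=c+\frac12\mathcal E$. For $x\in G_\nu$ and $\xi\in\Xi_\nu$,
$$g(x,\xi)=g(z_\nu,\xi)-\xi\cdot(x-z_\nu)\le1+3.$$

To bound the overlap, fix $\xi$ and let $K_\xi=\{x\in\Omega:g(x,\xi)\le4\}$. Suppose $\xi\in\Xi_\nu$. For $x\in K_\xi$ and $\eta\in\frac12\mathcal E$ we have $(\xi+\eta)\cdot(x-z_\nu)\le1$ and $\xi\cdot(x-z_\nu)\ge-4$. Hence $K_\xi\subset z_\nu+10\mathcal E^\circ$. So $A_\nu\subset K_\xi$ and $|A_\nu|\gtrsim|K_\xi|$. By (D1), this happens for boundedly many $\nu$. ∎

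For $x\in G_\nu$ let $R_\nu(x)=\inf\{R\ge1:E_\nu\subset RE_x\}$. The next proof adapts an idea of Arya, Arya, da Fonseca and Mount [AAFM], who count Macbeath regions by packing both in a body and in its polar.

**Lemma 8 (counting).** For $x\in\Omega$ and $R\ge1$,
$$\#\{\nu:x\in G_\nu,\ R_\nu(x)\le R\}\lesssim R^{(n-2)/2}(\log2R)^3.$$

*Proof.* By affine invariance and John's theorem, assume $x=0$ and $B(0,1)\subset E_x\subset B(0,\sqrt n)$. Each $E_\nu$ being counted contains $B(0,1/4)$ and lies in $B(0,CR)$. Sort these $\nu$ by the dyadic sizes $w,D,V$ of the inradius, circumradius and volume of $E_\nu$. There are $O((\log 2R)^3)$ classes. Consider one class, with $N$ members.

We have $A_\nu\subset4E_\nu\subset B(0,CD)$. For $u\in A_\nu$, the distance from $u$ to $\partial\Omega$ is the inradius of $E_u\subset2E_\nu$, so it is $\lesssim w$. By (5),
$$NV\lesssim D^{n-1}w.$$

Since $g(0,\cdot)=h$, the cells $\Xi_\nu$ lie in the convex set $P_0=\{h\le4\}$. They also lie in $B(0,C/w)$. Choose $u\in M(z_\nu)$ with $|u|\gtrsim D$. For $\xi\in\Xi_\nu$ we have $\xi\cdot u\ge h(\xi)-4\ge-4$, so $h(\xi+9u/|u|^2)\ge5$. Hence $\operatorname{dist}(\xi,\partial P_0)\lesssim1/D$. By (5) and Lemma 7,
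$$N/V\lesssim w^{1-n}D^{-1}.$$

Multiplying the two bounds gives $N^2\lesssim(D/w)^{n-2}\lesssim R^{n-2}$. ∎

**Planar domains satisfy (8).** By (2) and (4), $\omega(x)/\omega_\nu\lesssim1/R_\nu(x)$. When $n=2$, Lemma 8 gives $\sum_{\nu:\,x\in G_\nu} R_\nu(x)^{-\varepsilon}\lesssim1$.

We now slice $G_\nu$ one coordinate at a time. Write $x_{>j}=(x_{j+1},\dots,x_n)$, and similarly for other ranges of indices. For $x\in G_\nu$ let
$$I_j=\{t:(u,t,x_{>j})\in G_\nu\text{ for some }u\in\mathbb R^{j-1}\}.$$
This open interval contains $x_j$ and depends only on $\nu$ and $x_{>j}$. Put
$$\ell_j=|I_j|,\qquad d_j=\operatorname{dist}(x_j,\partial I_j),\qquad W_\nu(x)=\prod_{j=1}^n\ell_j,\qquad \delta_\nu(x)=\prod_{j=1}^n\frac{d_j}{\ell_j}\le1 .$$

**Lemma 9 (slicing).** For $0<\varepsilon<1$:

(a) $R_\nu\le1/\delta_\nu$ on $G_\nu$.

(b) $\displaystyle\int_{G_\nu}W_\nu^{-1}\delta_\nu^{\varepsilon-1}\lesssim_\varepsilon1$.

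(c) $\displaystyle\sum_{\nu:\,x\in G_\nu}\omega_\nu^{-1}W_\nu(x)\delta_\nu(x)^\varepsilon\lesssim_\varepsilon1$ for every $x\in\Omega$.

*Proof.* (a) Let $a$ be an affine function that is nonnegative on $G_\nu$. Let $a_j$ be its supremum over $\{y\in G_\nu:y_{>j}=x_{>j}\}$, so that $a_0=a(x)$ and $a_n=\sup_{G_\nu}a$. The function
$$t\mapsto\sup\{a(u,t,x_{>j}):(u,t,x_{>j})\in G_\nu\}$$
is concave and nonnegative on $I_j$. Its supremum is $a_j$, and its value at $x_j$ is $a_{j-1}$. Therefore $a_{j-1}\ge(d_j/\ell_j)a_j$, and so $a(x)\ge\delta_\nu(x)\sup_{G_\nu}a$.

For $v\in E_\nu$ we have $|a(z_\nu+v)-a(z_\nu-v)|\le\sup_{G_\nu}a$. Hence $a(x\pm2\delta_\nu(x)v)\ge0$. As $a$ was arbitrary, $x\pm2\delta_\nu(x)v\in\overline{G_\nu}$, and so $\delta_\nu(x)v\in E_x$.

(b) The integrand is $\prod_j\ell_j^{-1}(d_j/\ell_j)^{\varepsilon-1}$. The $j$th factor depends only on $x_{\ge j}$, and its integral over $x_j\in I_j$ is $2^{1-\varepsilon}/\varepsilon$. Integrate in the order $x_1,\dots,x_n$.

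(c) *Step 1: one variable.* Let $\phi$ be a bounded convex function on a bounded open interval $U$. Put
$$\phi^*(\eta)=\sup_{t\in U}(t\eta-\phi(t)),\qquad \gamma(t,\eta)=\phi(t)+\phi^*(\eta)-t\eta\ge0.$$
Then
$$\gamma(t,\eta)+\gamma(t',\eta')-\gamma(t,\eta')-\gamma(t',\eta)=(t'-t)(\eta-\eta'). \tag{9}$$

Fix $t\in U$. The set $J=\{\eta:\gamma(t,\eta)\le4\}$ is an interval of finite positive length. For $\eta\in J$, the interval $I(\eta)=\{t'\in U:\gamma(t',\eta)\le4\}$ contains $t$. Let $\ell(\eta)=|I(\eta)|$ and $d(\eta)=\operatorname{dist}(t,\partial I(\eta))$. Put $k=\ell^{1-\varepsilon}d^\varepsilon$ on $J$, and $k=0$ elsewhere. We claim that
$$\int_{\mathbb R}k(\eta)\,d\eta\le C_\varepsilon. \tag{10}$$

If $\ell(\eta)>2\lambda$, then $I(\eta)$ contains $t+\lambda$ or $t-\lambda$. By (9), two points $\eta,\eta'\in J$ with the same alternative satisfy $\lambda|\eta-\eta'|\le8$. Thus $|\{\eta\in J:\ell(\eta)>2\lambda\}|\le16/\lambda$. Integrating this distribution bound gives $\int_J\ell^{1-\varepsilon}\le C_\varepsilon|J|^\varepsilon$.

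Also by (9), $(t'-t)(\eta-\eta')\ge-8$ whenever $\eta,\eta'\in J$ and $t'\in I(\eta)$. Letting $t'\to t\pm d(\eta)$ gives $d(\eta)|\eta-\eta'|\le8$. Hence $d(\eta)\le16/|J|$, and (10) follows.

*Step 2: iteration.* It suffices to bound a sum over finitely many $\nu$. Let $\Omega'$ be the intersection of $\Omega$ with an open ball containing these $G_\nu$. For $y\in\Omega'$ define $h_0=0$ and
$$h_j(\xi_{\le j};y_{>j})=\sup\{\xi_{\le j}\cdot u:(u,y_{>j})\in\Omega'\},\qquad \gamma_j(y,\xi)=h_j-h_{j-1}-\xi_jy_j .$$
Each $\gamma_j$ is nonnegative and depends only on $y_{\ge j}$ and $\xi_{\le j}$. By telescoping, $\sum_j\gamma_j(y,\xi)\le g(y,\xi)$.

Fix $x$. The function $\phi(t)=-h_{j-1}(\xi_{<j};t,x_{>j})$ is bounded and convex on the interval where it is defined, and $\phi^*(\xi_j)=h_j(\xi_{\le j};x_{>j})$. So its function $\gamma$ from Step 1 is $\gamma_j$. Let $k_j(\xi_{\le j})$ be the corresponding function $k$, with $t=x_j$ and $\eta=\xi_j$. Integrating in the order $\xi_n,\dots,\xi_1$ and using (10), we get
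$$\int_{\mathbb R^n}\prod_jk_j\,d\xi\le C_\varepsilon^n .$$

Suppose $x\in G_\nu$ and $\xi\in\Xi_\nu$. Then $\gamma_j(y,\xi)\le4$ for every $y\in G_\nu$. So $\xi_j\in J$ and $I_j\subset I(\xi_j)$, whence $k_j\ge\ell_j^{1-\varepsilon}d_j^\varepsilon$. It follows that
$$\omega_\nu^{-1}W_\nu(x)\delta_\nu(x)^\varepsilon\lesssim\int_{\Xi_\nu}\prod_jk_j\,d\xi .$$
Sum over $\nu$, using the bounded overlap of the $\Xi_\nu$. ∎

*Proof of Theorem 6.* By Hölder's inequality we may assume $s\ge1$. Since $(s-1)(n-2)/2<1$, there is $\varepsilon>0$ with
$$\varepsilon+(s-1)\Big(\frac{n-2}2+\varepsilon\Big)\le1-\varepsilon.$$
On $G_\nu$ define
$$\theta_\nu=\omega_\nu^{-1}W_\nu\delta_\nu^\varepsilon+\delta_\nu^{(n-2)/2+\varepsilon}.$$
The first terms have bounded sum by Lemma 9(c). The second terms have bounded sum by Lemmas 9(a) and 8.

Estimate $\theta_\nu^{-1}$ with the first term and $\theta_\nu^{1-s}$ with the second. This gives $\theta_\nu^{-s}\le\omega_\nu W_\nu^{-1}\delta_\nu^{\varepsilon-1}$. Lemma 9(b) finishes the proof. ∎

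**Corollary 10.** $(\mathrm P_0)$ holds for every $\Omega$ if $2<p<3+\frac2{n-2}$.

*Proof.* Apply Theorem 6 with $s=p-2$. By Cauchy–Schwarz and (4), the left side of (7) is at most $\int_{G_\nu}\theta_\nu^{2-p}\lesssim\omega_\nu$. ∎

## 5. Exponents below one

Let $0<p<1$. Fix $K\ge1$ with $3E_\nu\subset KL_\nu Q$ for all $\nu$. On the box $\Pi_\nu=2z_\nu+4KL_\nu Q$, expand
$$\hat\varphi_\nu=\sum_{k\in\mathbb Z^n}c_{\nu k}e_{\nu k},\qquad e_{\nu k}(u)=\exp\Big(\frac{2\pi i\,k\cdot L_\nu^{-1}u}{8K}\Big).$$
The numbers $|\Pi_\nu|c_{\nu k}$ are the samples of $\varphi_\nu$ on the dual lattice. After rescaling, the support of $\hat\varphi_\nu$ lies in a fixed compact subset of the open period cell. The Plancherel–Pólya theorem therefore gives $\sum_k|c_{\nu k}|^p\approx\omega_\nu^{1-p}\|\varphi_\nu\|_p^p$. With $\lambda_{\nu k}=\omega_\nu^{\sigma+\tau+1}c_{\nu k}$, this says
$$\|\varphi\|^p_{B_p^{\sigma+\tau+1/p}}\approx\sum_{\nu,k}|\lambda_{\nu k}|^p. \tag{11}$$
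Since $|\hat\varphi(2z)|^p\le\sum_{\nu:z\in A_\nu}\sum_k|c_{\nu k}|^p$, we also obtain, for all real $\sigma,\tau$,
$$\int_\Omega|\hat\varphi(2z)|^p\,\omega(z)^{p(\sigma+\tau+1)-1}\,dz\lesssim\|\varphi\|^p_{B_p^{\sigma+\tau+1/p}} . \tag{12}$$

**Proposition 11.** Suppose that $\Omega$ satisfies $(\mathrm F_\beta)$. Then (P) holds if $0<p<1$, $\sigma,\tau>-\beta/2$ and $p(\sigma+\tau+1)>1-\beta$.

The lower bound uses the diagonal domination method of Semmes [Sem] and Luecking [Lu], here with a random colouring. Random selection is also used for Toeplitz operators in [LLW].

*Proof.* Take $\chi\in C_c^\infty(2KQ)$ equal to $1$ on $KQ$, and $0\le\eta\in C_c^\infty(Q)$ positive on $\rho\overline Q$. Let $\chi_\nu,\eta_\nu$ be their compositions with $x\mapsto L_\nu^{-1}(x-z_\nu)$. On $\Omega$ define
$$f^\sigma_{\nu k}=\omega_\nu^{-\sigma-1/2}\omega^\sigma\chi_\nu e_{\nu k},\qquad g^\sigma_{\nu k}=\omega_\nu^{\sigma-1/2}\omega^{-\sigma}\eta_\nu\overline{e_{\nu k}} .$$
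We abbreviate pairs $(\nu,k)$ by $\alpha$ or $\kappa$, and write $H=H_\varphi^{\sigma,\tau}$.

*Step 1: the upper bound.* By $(\mathrm F_\beta)$, the functions $f_\kappa^\sigma$ and $f_\kappa^\tau$ are bounded in $L^2(\Omega)$. By (4), $\hat\varphi_\nu(x+y)=\hat\varphi_\nu(x+y)\chi_\nu(x)\chi_\nu(y)$ on $\Omega\times\Omega$. Also $x+y\in\Pi_\nu$ wherever $\chi_\nu(x)\chi_\nu(y)\ne0$. Consequently, whenever $\lambda\in\ell^1$,
$$H=\sum_\kappa\lambda_\kappa\,f_\kappa^\sigma\otimes f_\kappa^\tau . \tag{13}$$
The $p$-triangle inequality in $S^p$ and (11) give the upper bound.

*Step 2: a matrix whose diagonal controls $\lambda$.* Assume now that $H\in S^p$. By Parseval's identity and (D1), $(g_\alpha^\sigma)$ and $(g_\alpha^\tau)$ are Bessel sequences. So the matrix $Y_{\alpha\alpha'}=\int g_\alpha^\sigma\,Hg_{\alpha'}^\tau$ satisfies $\|Y\|_{S^p}\lesssim\|H\|_{S^p}$. Its diagonal
$$y_{\nu k}=\omega_\nu^{\sigma+\tau-1}\big\langle\hat\varphi,(\eta_\nu*\eta_\nu)\overline{e_{\nu k}}\big\rangle$$
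belongs to $\ell^1$, since $S^p\subset S^1$.

The function $\omega_\nu\psi_\nu(\cdot/2)/(\eta_\nu*\eta_\nu)$, extended by zero, is smooth with uniformly bounded derivatives after rescaling. Its Fourier coefficients on $\Pi_\nu$ therefore decay rapidly, uniformly in $\nu$. Multiplying it by $\hat\varphi\,(\eta_\nu*\eta_\nu)/\omega_\nu$ gives $\hat\varphi_\nu$. Thus, for every $m$,
$$|\lambda_{\nu k}|\lesssim_m\sum_{j\in\mathbb Z^n}(1+|j|)^{-m}|y_{\nu,k-j}|. \tag{14}$$
Hence $\lambda\in\ell^1$, and (13) gives
$$Y=\sum_\kappa\lambda_\kappa\,u_\kappa\otimes v_\kappa,\qquad u_\kappa(\alpha)=\int f_\kappa^\sigma g_\alpha^\sigma,\qquad v_\kappa(\alpha)=\int f_\kappa^\tau g_\alpha^\tau .$$

*Step 3: decay of $u_\kappa$ and $v_\kappa$.* By hypothesis we can choose $c$ with
$$1-\beta<c<\min\{2\sigma+1,\ 2\tau+1,\ p(\sigma+\tau+1)\}.$$
Put $a=c/(\sigma+\frac12)$, $b=c/(\tau+\frac12)$ and $1/r=1/a+1/b$. Then $0<a,b<2$ and $r<p$.

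If $u_{\nu k}(\mu,l)\ne0$, the supports of $\chi_\nu$ and $\eta_\mu$ share a point $x$. Since $\eta$ has compact support in $Q$, we have $L_\mu Q\subset CE_x$. By (3), $E_x\subset CL_\nu Q$. Hence $A_\mu\subset z_\nu+CE_\nu$, and $(\chi_\nu\eta_\mu)(z_\mu+L_\mu\,\cdot)$ has uniformly bounded derivatives. Integration by parts gives
$$|u_{\nu k}(\mu,l)|\lesssim_m(\omega_\mu/\omega_\nu)^{\sigma+1/2}(1+|l-l_0|)^{-m}$$
for some $l_0\in\mathbb R^n$ independent of $l$. By (D1) and $(\mathrm F_\beta)$,
$$\|u_{\nu k}\|_{\ell^a}^a\lesssim\omega_\nu^{-c}\int_{\Omega\cap(z_\nu+CE_\nu)}\omega^{c-1}\lesssim1 .$$
In the same way $\|v_\kappa\|_{\ell^b}\lesssim1$.

*Step 4: random colouring.* Give each index $\alpha$ one of $N$ colours, independently and uniformly. Let $P_1,\dots,P_N$ be the coordinate projections onto the colour classes. Put
$$X_\kappa=\sum_{i=1}^N P_iu_\kappa\otimes P_iv_\kappa-\operatorname{diag}(u_\kappa v_\kappa).$$
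Then
$$\operatorname{diag}(y)=\sum_{i=1}^NP_iYP_i-\sum_\kappa\lambda_\kappa X_\kappa . \tag{15}$$

The $r$-triangle inequality, Hölder's inequality and $a,b\le2$ give
$$\|X_\kappa\|_{S^r}^r\le\sum_i\|P_iu_\kappa\|_2^r\|P_iv_\kappa\|_2^r+\|u_\kappa v_\kappa\|_r^r\le2\|u_\kappa\|_a^r\|v_\kappa\|_b^r\lesssim1 .$$
The matrix $X_\kappa$ has zero diagonal, and each off-diagonal entry of $u_\kappa\otimes v_\kappa$ is retained with probability $1/N$. So $\mathbb E\|X_\kappa\|_{S^2}^2\lesssim1/N$. Since $r<p<1<2$, Hölder's inequality yields
$$\varepsilon_N:=\sup_\kappa\mathbb E\big(\|X_\kappa\|_{S^p}^p+\|X_\kappa\|_{S^1}\big)\longrightarrow0\qquad(N\to\infty).$$

*Step 5: absorption.* We do not yet know that $y\in\ell^p$, so we truncate. For $T>0$ let $F(t)=\min(t^p,Tt)$. This function is concave and increasing, with $F(0)=0$ and $F(st)\le(s+s^p)F(t)$.

Rotfel'd's inequality [Ro] states that, for such concave $F$, the functional $X\mapsto\sum_jF(s_j(X))$ is subadditive, where $s_j(X)$ are the singular values. This functional is at most $T\|X\|_{S^1}$, so subadditivity extends to the $S^1$-convergent series (15).

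The sum $D=\sum_\alpha F(|y_\alpha|)$ is finite because $y\in\ell^1$. By (14), $\sum_\kappa F(|\lambda_\kappa|)\le CD$, with $C$ independent of $T$ and $N$. Apply the functional to (15) and take expectations:
$$D\le N\|Y\|_{S^p}^p+\varepsilon_N\sum_\kappa F(|\lambda_\kappa|)\le N\|Y\|_{S^p}^p+C\varepsilon_ND .$$
Fix $N$ with $C\varepsilon_N\le\frac12$. Then $\sum_\kappa F(|\lambda_\kappa|)\lesssim\|H\|_{S^p}^p$, uniformly in $T$. Let $T\to\infty$ and use (11). ∎

**Proof of Theorem 2 and of the positive part of Theorem 1.** For $p<1$, use Proposition 11 with $\beta=2/(n+1)$, or with $\beta=1$ for polyhedra. For $1\le p\le2$, use (K2). For $p>2$, Theorem 2 is Corollary 10. Theorem 1 for $p>2$ follows from Corollary 5, since (8) was verified for strongly convex and for planar domains. ∎

## 6. Necessary conditions

**Lemma 12.** Suppose that (P) holds.

(a) If $p\ge1$, then $\int_{M(z)}\omega(x)^{p\sigma}\omega(2z-x)^{p\tau}dx<\infty$ for every $z\in\Omega$.

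(b) Let $p>2$, $\sigma=\tau=0$ and $s=p/2-1$. Let $x\in\Omega$, and let $U\subset\Omega$ be an open set with $M(x)\subset M(z)$ for all $z\in U$. Then, uniformly in $x$ and $U$,
$$\omega(x)^{1/s}\int_U\omega^{-1-1/s}\lesssim1 .$$

*Proof.* Fix $0\le\Psi\in C_c^\infty(\mathbb R^n)$ with $\Psi\ge1$ on $\overline Q$. For finitely many distinct points $w_\nu\in A_\nu$ and numbers $c_\nu\ge0$, let
$$\hat\varphi(u)=\sum_\nu c_\nu\,\delta^{-n}\Psi\big((u-2w_\nu)/\delta\big).$$
For small $\delta$ the $\nu$th term is supported in $2A_\nu$. By (D1), (D2) and (P), the operator $H=H_\varphi^{\sigma,\tau}$ satisfies
$$\delta^n\|H\|_{S^p}^p\lesssim\sum_\nu c_\nu^p\,\omega_\nu^{1+p(\sigma+\tau)} . \tag{16}$$
For a closed cube $q$ of side $\delta$ write $e_q=\delta^{-n/2}1_q$. The kernel of $H$ is nonnegative, so for $q\subset M(w_\nu)$,
$$\langle He_q,e_{2w_\nu-q}\rangle\ge c_\nu\inf_{2w_\nu-q}\omega^\sigma\ \inf_q\omega^\tau . \tag{17}$$
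Below, $q$ runs through a grid.

(a) Use a single point $w_\nu=z$. For $p\ge1$,
$$\|H\|_{S^p}^p\ge\sum_{q\subset M(z)}|\langle He_q,e_{2z-q}\rangle|^p.$$
Combine (16) and (17), let $\delta\to0$, and apply Fatou's lemma.

(b) Take finitely many $\nu$ with $A_\nu\cap U\neq\emptyset$, and choose $w_\nu\in A_\nu\cap U$. For small $\delta$ and each $q$, the cubes $2w_\nu-q$ are disjoint. By (17), $\|He_q\|_2^2\ge\sum c_\nu^2$ for $q\subset M(x)$. For $p\ge2$ we have $\|H\|_{S^p}^p\ge\sum_q\|He_q\|_2^p$. Letting $\delta\to0$ in (16) gives
$$\omega(x)\Big(\sum c_\nu^2\Big)^{s+1}\lesssim\sum c_\nu^{2(s+1)}\omega_\nu .$$
The choice $c_\nu^2=\omega_\nu^{-1/s}$ yields $\omega(x)^{1/s}\sum\omega_\nu^{-1/s}\lesssim1$. Exhaust the cells meeting $U$ and use (D1). ∎

**Proof of the sharpness statements in Theorem 1.** Let $\Omega$ be strongly convex and $\beta=2/(n+1)$. By (6), $\omega^a$ is integrable near a boundary point exactly when $a>-\beta$.

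Suppose that $p<1$ and $\sigma,\tau>-\beta/2$. The symbol $\hat\varphi=1$ gives a bounded operator of rank one. By (12), (P) then forces
$$p(\sigma+\tau+1)-1>-\beta. \tag{18}$$
For $\sigma=\tau=0$ this is $p>\frac{n-1}{n+1}$.

Now let $\Omega$ be the unit ball and assume (P). A symbol $\hat\varphi\in C_c^\infty(2\Omega)$ equal to $1$ on $\frac32\Omega$ has finite Besov norm. Its operator sends a nonzero nonnegative test function supported in $\frac12\Omega$ to a positive multiple of $\omega^\sigma$. Hence $\sigma>-\beta/2$, and by symmetry $\tau>-\beta/2$. For $p<1$, these inequalities and (18) give (1).

For $p\ge1$, Lemma 12(a) with $z=0$ gives $p(\sigma+\tau)>-\beta$. For $z\ne0$, the set $M(z)$ coincides with $\Omega$ near $z/|z|$, and $\omega(2z-x)\approx1$ there. So Lemma 12(a) gives $p\sigma>-\beta$, and by symmetry $p\tau>-\beta$. Thus (1) holds. ∎

## 7. The light cone: proof of Theorem 3

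We use the classical generalized power functions of the cone (see [FK, Ch. VII]). Put $\Delta_1=x_1$ and $\Delta_2=x_2-|x'|^2/x_1$. Both are positive and concave on $\Lambda$. The linear maps
$$x\mapsto(t_1^2x_1,\ t_2^2x_2,\ t_1t_2x'),\qquad x\mapsto(x_1,\ x_2+2v\cdot x'+|v|^2x_1,\ x'+x_1v),$$
with $t_1,t_2>0$ and $v\in\mathbb R^{n-2}$, generate a group acting transitively on $\Lambda$. The first map multiplies $\Delta_i$ by $t_i^2$ and has determinant $(t_1t_2)^n$. The second preserves $\Delta_1$, $\Delta_2$ and volume. Hence $\omega=c\,(\Delta_1\Delta_2)^{n/2}$.

The coordinates $(\Delta_1,\Delta_2,x')\in(0,\infty)^2\times\mathbb R^{n-2}$ have Jacobian $1$. With $\mathbf e=(1,1,0)$, the set $\mathbf e+\Lambda$ is given by $\Delta_1,\Delta_2>1$ and $|x'|^2<\Delta_1(\Delta_1-1)(\Delta_2-1)$. Integrating first in $x'$ shows that
$$\int_\Lambda\Delta_1^{-a}\Delta_2^{-b}e^{-x_1-x_2}\,dx<\infty\iff a<\frac n2\ \text{ and }\ b<1, \tag{19}$$
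$$\int_{\mathbf e+\Lambda}\Delta_1^{-a}\Delta_2^{-b}\,\frac{dx}{\omega}<\infty\iff a>\frac{n-2}2\ \text{ and }\ b>0. \tag{20}$$

**The range $p\le2$.** By transitivity and (19), $\Lambda$ satisfies $(\mathrm F_{2/n})$. Proposition 11 and (K2) give $(\mathrm P_0)$ for $1-\frac2n<p\le2$.

The symbol $\hat\varphi(u)=e^{-u_1-u_2}$ gives a bounded operator of rank one. If $p\le1-\frac2n$, its Besov norm is infinite by (12) and a dilation of (19). So $(\mathrm P_0)$ fails for these $p$.

For the remaining cases let $p>2$ and $s=p/2-1$. The inequality $p<4+\frac4{n-2}$ is equivalent to $s<\frac n{n-2}$.

**The case $s<n/(n-2)$.** Choose $a>\frac{n-2}2$ and $b>0$ with $as<\frac n2$ and $bs<1$. Put
$$\Phi=\Delta_1^a\Delta_2^b,\qquad\theta_\nu=\frac{\Phi}{\Phi(z_\nu)}\,1_{G_\nu}.$$
By concavity, $\Delta_i\le2\Delta_i(z_\nu)$ on $A_\nu$. By (D1), the product $\Delta_1\Delta_2$ is comparable there to its value at $z_\nu$. Hence $\Phi\approx\Phi(z_\nu)$ on $A_\nu$.

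If $x\in G_\nu$, then $4z_\nu-x\in\Lambda$. If $z\in z_\nu+\frac12L_\nu Q$, then $2z-z_\nu\in\Lambda$. Together these give $z\in x/8+\Lambda$. By (D1), transitivity and (20),
$$\sum_{\nu:\,x\in G_\nu}\frac1{\Phi(z_\nu)}\lesssim\int_{x/8+\Lambda}\frac{dz}{\Phi(z)\,\omega(z)}=\frac C{\Phi(x)} .$$
So $(\theta_\nu)$ is a weight system.

Let $f=\Phi^{-s}1_\Lambda$. By transitivity, $(f*f)(2z)=Cf(z)^2\omega(z)$ with $C\in(0,\infty]$. The constant is finite, because by (19)
$$\int_\Lambda(f*f)\,e^{-x_1-x_2}\,dx=\Big(\int_\Lambda f\,e^{-x_1-x_2}\,dx\Big)^2<\infty .$$
For $z\in A_\nu$, the left side of (7) equals $\Phi(z_\nu)^{2s}(f*f)(2z)\approx\omega_\nu$. Proposition 4 gives $(\mathrm P_0)$.

**The case $s\ge n/(n-2)$.** For $z\in\mathbf e+\Lambda$ we have $M(\mathbf e)\subset M(z)$. By (20) with $a=b=n/(2s)$,
$$\int_{\mathbf e+\Lambda}\omega^{-1-1/s}=\infty .$$
By Lemma 12(b), $(\mathrm P_0)$ fails for $\Lambda$.

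Finally let $\Omega=\Lambda\cap\{x_1+x_2<1\}$. When $z_1+z_2<\frac12$, the set $M(z)$ is the same for $\Omega$ as for $\Lambda$. Apply Lemma 12(b) with $x=\varepsilon\mathbf e$ and $U=(\varepsilon\mathbf e+\Lambda)\cap\{z_1+z_2<\frac12\}$. After dilating by $1/\varepsilon$, $(\mathrm P_0)$ would bound the last integral, restricted to $z_1+z_2<1/(2\varepsilon)$, uniformly in $\varepsilon$. This contradicts its divergence. ∎
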